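# Diffusion Limits for Sequential Experiments with Discontinuous Sampling Rules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kuang and Wager introduced a diffusion approximation for bandit experiments whose arm gaps are of order $1/\sqrt n$. Their main theorem assumes Lipschitz sampling probabilities, and they ask whether discontinuous rules can also be treated. We prove that they can, for any number of arms. Our theorem covers rules that always pull the arm with the largest smooth index, and rules with positive sampling probabilities that jump across finitely many hyperplanes in index coordinates. We also obtain limits for $\varepsilon$-greedy and MOSS in their usual forms, which are singular at the start of the experiment. Three counterexamples show that the main hypotheses cannot simply be dropped. One of them shows that Lipschitz continuity alone does not guarantee a limit.

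*Keywords:* Diffusion approximation, Multi-armed bandit, $\varepsilon$-greedy, Upper confidence bound, Weak uniqueness.

## 1 Introduction

An analyst who runs an adaptive experiment often needs the distribution of its outcome as well as a bound on its regret. Kuang and Wager (2024) provide such distributions in the weak signal regime, where an experiment of length $n$ compares arms whose means differ by $O(1/\sqrt n)$. In their main theorem, the scaled pull counts and reward totals converge to the solution of a stochastic differential equation (SDE).

That theorem requires the sampling probabilities to be a Lipschitz function of the data. Many common algorithms violate this requirement, because they rank the arms and favor the one in front. Extending the theory to such algorithms is the first open problem listed by Kuang and Wager.

The main difficulty is uniqueness for the limiting SDE. Its diffusion matrix is discontinuous, and it is also degenerate, since the pull counts carry no noise of their own. For a deterministic index rule, the matrix has rank one. In this paper we prove uniqueness in both situations and deduce convergence.

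### 1.1 Overview of Main Results

Theorem 1 gives a unique diffusion limit for two classes of rules, with any number of arms and under Lindeberg's condition.

- **Index rules** pull the arm with the largest index. An arm's index may depend smoothly on its own rewards and on the counts of all arms, hence also on time.
- **Positive rules** give every arm positive probability and may jump across finitely many hyperplanes in index coordinates. Between the hyperplanes they must be Lipschitz in the counts, but only Hölder in the indices.

Theorems 3 and 4 treat $\varepsilon$-greedy and MOSS with ordinary sample means, without a prior or a burn-in period.

One might hope that every positive, almost everywhere continuous rule has a diffusion limit. Theorem 5 disproves this for three arms. It also shows that the Lipschitz exponent in the counts cannot be lowered, and that the theorem of Kuang and Wager needs an extra hypothesis where the sampling probabilities vanish.

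### 1.2 Related Work

Besides their Lipschitz theorem, Kuang and Wager obtain limits for continuous rules along specially chosen approximating sequences, without uniqueness. Fan and Glynn (2021) treat Thompson sampling and related algorithms under $2+\eta$ moments, and note that their method does not directly apply to UCB. Han (2026) analyzes Thompson sampling with tied arms through a stationary diffusion in logarithmic time. We use the same time change for Theorem 3.

Among discontinuous rules, Kalvit and Zeevi (2021) derive a diffusion limit for two-armed UCB1. Its bonus dominates the noise, so its allocation is asymptotically deterministic; see Khamaru and Zhang (2024) and Han, Khamaru and Zhang (2024) for more arms. In our setting the bonus and the noise are comparable. Praharaj and Khamaru (2025) show that the allocation of MOSS does not concentrate, and Theorem 4 identifies its limit.

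Krylov and Liptser (2002) identify limit points of processes with discontinuous coefficients, leaving uniqueness aside. Bass and Pardoux (1987) prove uniqueness for nondegenerate diffusion matrices that are constant on polyhedra, and we rely on their theorem. The usual perturbation argument is unavailable, since $W^{2,p}$ estimates can fail for such matrices (Dong and Kim, 2014).

We borrow several other ideas. The description of index policies by running minima is due to Mandelbaum (1987). Doubling variables with a concave penalty comes from Ishii and Lions (1990), and proving decay by blow-up from Simon (1997). Our use of Harnack's inequality around a singular set is in the spirit of Krylov (1992). Producing densities by varying switching times follows Bakhtin and Hurth (2012). The iterated homogenization in Theorem 5(c) adapts the mechanism of Nadirashvili (1997) and Safonov (1999).

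## 2 Asymptotics for K-Armed Experiments

### 2.1 The Weak Signal Scaling

There are $K\ge2$ arms and $n$ periods. A pull of arm $k$ returns an independent reward with law $P_k^n$, mean $\mu_k^n$ and standard deviation $\sigma_k^n$. Throughout, we assume

$$\sqrt n\,\mu_k^n\to\mu_k,\qquad \sigma_k^n\to\sigma_k>0,\qquad \mathbb E_{P^n_k}\big[Y^2;\,|Y|>\eta\sqrt n\big]\to0\ \text{ for all }\eta>0. \tag{1}$$

Let $nQ^n_{k,i/n}$ and $\sqrt nS^n_{k,i/n}$ be the number of pulls and the total reward of arm $k$ after $i$ periods. Linear interpolation gives a process $Z^n=(Q^n,S^n)$ on $[0,1]$ with values in $\mathcal D=[0,\infty)^K\times\mathbb R^K$. The arm in period $i+1$ is drawn from the probability vector $\psi^n(Z^n_{i/n})$, where $\psi^n$ is Borel. The candidate limit is

$$dQ_{k,t}=\psi_k(Z_t)\,dt,\qquad dS_{k,t}=\mu_k\psi_k(Z_t)\,dt+\sigma_k\sqrt{\psi_k(Z_t)}\,dB_{k,t}, \tag{2}$$

where $B$ is a standard Brownian motion in $\mathbb R^K$.

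### 2.2 Discontinuous Sampling Functions

An *index map* is a $C^3$ map $I:\mathcal D\to\mathbb R^K$ such that $I(q,\cdot)$ is a diffeomorphism of $\mathbb R^K$ for each $q$. We write $x=I(q,s)$ and use $(q,x)$ as coordinates on $\mathcal D$.

**Definition 1 (Index rule).** The function $\psi$ is an index rule if there is an index map such that each $I_k$ depends on $s$ only through $s_k$, and $\psi_k=1$ whenever $x_k>\max_{l\ne k}x_l$. Its switching set $\Sigma$ consists of the states where the largest index is tied.

**Definition 2 (Positive rule).** The function $\psi$ is a positive rule if there are an index map, a finite family of affine hyperplanes in $\mathbb R^K$ and $\gamma\in(0,1)$ with the following property. On each bounded set, for some $C$,

$$\psi_k\ge 1/C,\qquad |\psi(q,x)-\psi(q',x')|\le C\big(|q-q'|+|x-x'|^\gamma\big),$$

whenever $x$ and $x'$ lie in the same open cell cut out by the hyperplanes. Its switching set $\Sigma$ consists of the states with $x$ on a hyperplane.

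Let $\Psi(z)$ be the convex hull of the limit points of $\psi(z')$ as $z'\to z$ with $z'\notin\Sigma$. Off $\Sigma$ we have $\Psi(z)=\{\psi(z)\}$. On $\Sigma$, we let $\psi$ be any Borel selection from $\Psi$.

**Definition 3 (Convergence).** The sequence $\psi^n$ converges to $\psi$ if $\operatorname{dist}(\psi^n(z_n),\Psi(z))\to0$ whenever $z_n\to z$.

For continuous $\psi$ this is locally uniform convergence. For discontinuous $\psi$ it allows arbitrary tie-breaking and small displacements of the switching set.

**Example 1.** Every locally Lipschitz $\psi$ with positive coordinates is a positive rule. This includes all the Lipschitz examples of Kuang and Wager.

**Example 2.** Let $x_k=s_k/(q_k+c)$ with $c>0$. Any positive probabilities that depend only on the ordering of $x$ define a positive rule. In particular, $\varepsilon$-greedy with a prior is a positive rule.

**Example 3.** Any indices $x_k=s_k/(q_k+c)+\phi_k(q)$ with $\phi_k\in C^3$ define an index rule. This includes greedy sampling with a prior and the anytime upper confidence bound with
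$$\phi_k(q)^2=\frac{2}{q_k+c}\log\frac{\sum_l(q_l+c)}{q_k+c}.$$

## 3 Convergence to a Diffusion Limit

We can now state the main result. Proofs are in Appendix A.

**Theorem 1.** *Let $\psi$ be an index rule or a positive rule. From every starting point in $\mathcal D$, equation (2) has a weak solution, and this solution is unique in law. If (1) holds and $\psi^n$ converges to $\psi$, then $Z^n$ converges weakly in $C([0,1],\mathbb R^{2K})$ to the solution started at the origin.*

The regret $R^n=n\max_k\mu^n_k-n\sum_k\mu_k^nQ^n_{k,1}$ is $O(\sqrt n)$, so we immediately obtain the following.

**Corollary 2.** *In Theorem 1, $R^n/\sqrt n$ converges in law and in expectation to $\max_k\mu_k-\sum_k\mu_kQ_{k,1}$.*

Both halves of the proof rest on a Lipschitz bound for the value function of a smoothed rule, uniform in the amount of smoothing. For index rules, we smooth by a soft maximum and apply a maximum principle. For positive rules, the second derivatives of the value function can be unbounded where hyperplanes meet. We show that they are nevertheless integrable along the process.

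### 3.1 Rules That Are Singular at the Origin

The sample mean $s_k/q_k$ is not an index map at $q=0$, so rules based on it need an additional argument. We treat two such rules. Each first pulls every arm once and breaks ties arbitrarily.

**Theorem 3 ($\varepsilon$-greedy).** *Fix $\varepsilon\in(0,1)$. Suppose the agent pulls a uniformly random arm with probability $\varepsilon$, and otherwise an arm with the largest sample mean. Then $Z^n$ converges weakly to the solution, unique in law, of (2) with $Z_0=0$ and*
$$\psi_k=\varepsilon/K+(1-\varepsilon)\mathbf 1\{s_k/q_k\text{ is largest}\}\qquad\text{for }t>0.$$

For the next result, consider a path $Q$ with nondecreasing coordinates and $\sum_kQ_{k,t}=t$, starting at $Q_0=0$. We say that $Q$ *follows the leader* of functions $J_1,\dots,J_K$ if $Q_k$ is constant on every time interval on which $J_k(Q_k)<\max_lJ_l(Q_l)$.

MOSS (Audibert and Bubeck, 2009) pulls the arm that maximizes the sample mean plus $\sqrt{c\log^+(n/(KN_k))/N_k}$. Here $N_k$ is the arm's count and $c>0$ is a constant. Put $\phi(q)=\sqrt{c\log^+(1/(Kq))/q}$.

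**Theorem 4 (MOSS).** *Let $W_1,\dots,W_K$ be independent Brownian motions, and set*
$$J_k(q)=\mu_k+\sigma_kW_k(q)/q+\phi(q),\qquad J_k(0)=\infty.$$
*Almost surely, exactly one path $Q$ follows the leader of $J$. Under MOSS, $Z^n$ converges weakly to $(Q_k,\ \mu_kQ_k+\sigma_kW_k(Q_k))_{k\le K}$.*

The conclusion of Corollary 2 holds for both rules.

## 4 When the Diffusion Approximation Fails

**Theorem 5.** *Let all rewards be standard normal. For each $\psi$ below, equation (2) has solutions from the origin with different laws. Moreover, $Z^n$ fails to converge for some sequence $\psi^n\to\psi$.*

*(a) $K=2$ and $\psi_1=\min\{q_1+|s_1|,\,1/2\}$.*

*(b) $K=2$ and $\psi_1=\frac12+\frac14\min\{|q_1-q_2|^\gamma,1\}$, for any $\gamma\in(0,1)$.*

*(c) $K=3$ and $\psi$ is a certain function of $s$ alone that is bounded away from zero and locally constant outside a closed Lebesgue-null set $\mathcal N$.*

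*In (a) and (b), the convergence $\psi^n\to\psi$ is uniform. In (c), it is locally uniform off $\mathcal N$, and the $\psi^n$ are uniformly bounded away from zero.*

The function in (a) is Lipschitz, so the main theorem of Kuang and Wager does not hold exactly as stated. Its proof infers uniqueness from Lipschitz continuity of $\psi_k$, whereas Itô's theorem needs that of $\sqrt{\psi_k}$. With this correction the theorem is valid, and their examples are unaffected.

Part (b) shows that Definition 2 has the right exponent in $q$. Part (c) shows that finitely many hyperplanes cannot be replaced by an arbitrary closed null set.

## 5 Discussion

Discontinuity by itself is no obstacle to a diffusion approximation, although Theorem 5 shows that some structure is needed. Our conditions are sufficient, and we do not characterize all rules that have a limit. In particular, we do not cover rules that randomize among the leading arms and give the others probability zero. Nor do we cover the singular start for bonuses that couple the counts of different arms. Rates of convergence also remain open.

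## A Proofs of Main Results

Constants $c,C$ may change from line to line. We often use the following occupation bound. If the drift and the bracket rate of an Itô process $Y$ are bounded, then

$$\mathbb E\int_0^1\mathbf 1\{|Y_t|\le r\}\,d\langle Y\rangle_t\le Cr. \tag{3}$$

This is Itô's formula for a function whose second derivative is $\mathbf 1_{[-r,r]}$.

### A.1 Proof of Theorem 1: Limit Points

Call a continuous process $Z=(Q,S)$ a *relaxed solution* if two conditions hold. First, $Q$ is Lipschitz with $\dot Q_t\in\Psi(Z_t)$ for almost every $t$. Second, the $S_k-\mu_kQ_k$ are orthogonal martingales with brackets $\sigma_k^2Q_k$.

**Lemma 6.** *The sequence $Z^n$ is tight, and its limit points are relaxed solutions. Relaxed solutions spend zero time in $\Sigma$, and hence solve (2).*

*Proof.* Draw each arm's rewards in advance. Let $\mathsf S_k^n(q)$ be $n^{-1/2}$ times the interpolated sum of the first $nq$ rewards of arm $k$, so that $S^n_k=\mathsf S^n_k(Q^n_k)$. By (1) and Donsker's theorem for triangular arrays, $\mathsf S^n_k(q)$ converges weakly to $\mu_kq+\sigma_kW_k(q)$. Since $Q^n$ is 1-Lipschitz, $Z^n$ is tight.

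At grid times, $M_k^n=S^n_k-\sqrt n\mu^n_kQ^n_k$ and $M^n_kM^n_l-\mathbf 1_{k=l}(\sigma^n_k)^2Q^n_k$ are martingales. The variable $\sup|M^n_k|^2$ is bounded by the squared maximum of the centered reward walk. That maximum is uniformly integrable by Doob's inequality, because the walk's endpoint converges in law and in second moment. The martingale properties therefore pass to the limit.

Next, $Q^n_t-\int_0^t\psi^n(Z^n_{\lfloor nu\rfloor/n})\,du$ is a martingale at grid times, with variance $O(1/n)$. Take a Skorokhod representation and fix $t$ and $\eta>0$. By Definition 3, the integrand is within $\eta$ of the convex set $\Psi(Z_t)$ for $u$ near $t$ and $n$ large. Thus $\dot Q_t\in\Psi(Z_t)$ wherever the derivative exists.

Finally, let $X=I(Z)$. Under a positive rule, every nonconstant affine function of $X$ has a bracket rate that is locally bounded below. Under an index rule, some leader $j$ has $\dot Q_j\ge1/K$, and then the bracket rate of $X_j-X_k$ is locally bounded below for each $k\ne j$. In both cases (3), after localization, shows that no time is spent in $\Sigma$. ∎

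The same argument gives existence from any starting point and on any horizon. It remains to prove uniqueness.

We work with $z=(q,x)$. By localization (Ethier and Kurtz, 1986, Theorem 4.6.1), we may cut off the coefficients outside a large ball and extend them to $\mathbb R^{2K}$, provided the modified problem is well posed. By Theorem 4.4.2 there, uniqueness follows if, for every starting point, every $f\in C_c^\infty$ and every large $\lambda$, all solutions give the same value to

$$\mathbb E\int_0^\infty e^{-\lambda t}f(Z_t)\,dt. \tag{4}$$

When the coefficients are smooth with bounded derivatives, (4) is a smooth function of the starting point. Its derivatives are bounded on each half-space $\{\sum_kq_k\ge-T\}$. Indeed, $\sum_kQ_k$ grows at unit speed, so only a bounded time interval contributes.

### A.2 Proof of Theorem 1: Index Rules

While arm $j$ leads, the generator is

$$L_j=\partial_{q_j}+b_j(z)\cdot\nabla_x+\tfrac12c_j(z)\,\partial_{x_j}^2 .$$

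After the cutoff, $b_j$ and $c_j$ are bounded and Lipschitz, and $\nu\le c_j\le1/\nu$ for some $\nu>0$.

**Step 1: A Lipschitz value function.** Mollify $b_j,c_j$ at scale $1/m$, keeping the notation. Consider the smooth diffusion with generator $\sum_j\psi_j^mL_j$, where $\psi^m_j\propto e^{mx_j}/c_j$. Let $u=u^m$ be its value (4), with $\lambda\ge1$. Then $u$ vanishes at infinity, $\lambda|u|\le\|f\|_\infty$, and

$$\sum_je^{mx_j}H_j=0,\qquad H_j=\tfrac12\partial_{x_j}^2u+G_j,\qquad G_j=\frac{\partial_{q_j}u+b_j\cdot\nabla_xu-\lambda u+f}{c_j}. \tag{5}$$

Let $A\ge1$ be a constant chosen below. On the set $|z-z'|_\infty\le1/(4A)$, define

$$V(z,z')=\sum_{i=1}^{2K}\big(|z_i-z_i'|-A|z_i-z_i'|^2\big)\ \ge\ \tfrac34|z-z'|_1 .$$

Put $\Lambda=12A\|f\|_{C^1}$. We claim that $u(z)-u(z')\le\Lambda V(z,z')$.

Otherwise the difference has a positive maximum, which is interior by the choice of $\Lambda$. At the maximum, shifting both points together gives $\nabla u(z)=\nabla u(z')$ and $\partial_{x_j}^2u(z)\le\partial_{x_j}^2u(z')$. Shifting one point gives $|\nabla u(z)|_\infty\le\Lambda$. Hence, for a constant $C_1$ independent of $m$, $\lambda$ and $A$, we have $|G_j|\le C_1\Lambda$ at both points and

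$$G_j(z)-G_j(z')\le C_1\Lambda|z-z'|_1-\lambda\nu\,\big(u(z)-u(z')\big).$$

For $\lambda\ge2C_1/\nu$ the right side is negative. Therefore $H_j(z)<H_j(z')$ for every $j$.

If $x_j\ne x_j'$, we may also vary $x_j$ and $x'_j$ separately. This gives $\partial_{x_j}^2u(z)\le-2A\Lambda$ and $\partial_{x_j}^2u(z')\ge2A\Lambda$. With $A=C_1+1$, it follows that $H_j(z)<0<H_j(z')$.

So whether or not $x_j=x'_j$, we have $e^{mx_j}H_j(z)<e^{mx_j'}H_j(z')$. Summing over $j$ contradicts (5), and the claim is proved.

Along a subsequence, $u^m$ converges locally uniformly to a bounded Lipschitz function, again written $u$. Fix $z$. The smooth diffusions from $z$ are tight, and $\psi_j^m\to0$ locally uniformly where $j$ is not a leader. As in Lemma 6, a limit point $P_z^*$ solves the index problem. For a solution $P$ from $z$, define

$$\Delta_h(z,P)=\mathbb E^P\Big[\int_0^he^{-\lambda t}f(Z_t)\,dt+e^{-\lambda h}u(Z_h)\Big]-u(z).$$

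The Markov property of the smooth diffusions gives $\Delta_h(z,P^*_z)=0$ in the limit.

**Step 2: Comparison over a short interval.** Let $g(z)$ be the gap between the two largest indices. We show that, uniformly in $z$ and $P$,

$$|\Delta_h(z,P)|\le\sqrt h\,\min\{\eta_h,\ Ch/g(z)^2\},\qquad\text{where }\eta_h\to0\text{ as }h\to0. \tag{6}$$

Until the first tie $\tau$, both $P$ and $P^*_z$ solve the same Lipschitz SDE, so they agree. Chebyshev's inequality gives $P(\tau<h)\le Ch/g(z)^2$. Since $u$ is Lipschitz, the interval $[\tau,h]$ contributes at most $C\sqrt h$ in conditional expectation. This proves the second bound.

For the first bound, take any $h_n\to0$ and any points $z^n=(q^n,x^n)$. Pass to a subsequence along which $c_k(z^n)\to\bar c_k$ and

$$(x^n_k-\max_lx^n_l)/\sqrt{h_n}\to y_k\in[-\infty,0].$$

For any solutions from $z^n$, the processes $\big((Q_{h_nt}-q^n)/h_n,\ (X_{h_nt}-x^n)/\sqrt{h_n}\big)$ are tight. In a limit $(\tilde Q,Y)$, the $Y_k$ are orthogonal martingales with brackets $\bar c_k\tilde Q_k$, and $\tilde Q_k$ grows only when $y_k+Y_k$ is maximal.

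By Knight's theorem, $Y_k=\sqrt{\bar c_k}\,W_k(\tilde Q_k)$ for independent Brownian motions $W_k$. Apply Lemma 7 below to the arms with $y_k>-\infty$. It shows that $W$ determines $\tilde Q$, so the limit law does not depend on the solutions chosen.

Second moments are bounded. Hence the laws of $Z_{h_n}$ under two solutions from $z^n$ are at Wasserstein-1 distance $o(\sqrt{h_n})$. As $u$ is Lipschitz, (6) follows.

**Step 3: Summation.** Fix any solution. As in Lemma 6, (3) gives $\mathbb E\int_0^\infty e^{-\lambda t}\mathbf 1\{g(Z_t)\le y\}\,dt\le Cy$. Let $y\ge\sqrt h$. If $g(Z_{ih})\le y$, then with conditional probability at least $1/2$ the gap stays below $Cy$ for time $h$. Thus

$$\sum_ie^{-\lambda ih}\,\mathbb P(g(Z_{ih})\le y)\le Cy/h .$$

Conditioning at the times $ih$ and telescoping, we find that (4) differs from $u(Z_0)$ by at most

$$\sqrt h\sum_ie^{-\lambda ih}\,\mathbb E\min\{\eta_h,\ Ch/g(Z_{ih})^2\}\le\sqrt h\int_0^{\eta_h}\frac Ch\sqrt{\frac hv}\,dv=2C\sqrt{\eta_h}.$$

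Letting $h\to0$ proves uniqueness. ∎

### A.3 Proof of Theorem 1: Positive Rules

The process $X$ has diffusion matrix $a=D_sI\operatorname{diag}(\sigma_k^2\psi_k)D_sI^\top$. After the cutoff, its drift is bounded and can be removed by Girsanov's theorem. We are left with

$$L=\psi(q,x)\cdot\nabla_q+\tfrac12a(q,x):D_x^2 .$$

Here $\psi$ is a probability vector and $a$ has eigenvalues in $[\nu,1/\nu]$. Both are Lipschitz in $q$, are $\gamma$-Hölder in $x$ on each cell, and are constant outside a compact set. Let $\Gamma$ be the closed unit neighborhood of that set.

Let $L^h$ have the coefficients $\psi^h,a^h$ mollified at scale $h$, and put $L^0=L$. By (3), limit points of the $L^h$-diffusions solve the problem for $L$, so solutions exist. Write $d(x)$ for the distance to the hyperplanes, and put

$$e_v(x,r)=\inf_{\ell\text{ affine}}\ \sup_{B_r(x)}|v-\ell| .$$

**Step 1: Weights.** There are $r_0,\kappa>0$ and functions $0\le W_r\le Cr^{-2}$, for $r\le r_0$, with the following two properties.

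(W1) Let $(q,x)\in\Gamma$ and $\max\{d(x),h\}\le r$. If $|v|\le1$ and $|a^h(q,\cdot):D^2v|\le1$, then $e_v(x,r)\le r^2W_r(q,x)$.

(W2) For $0\le h\le r$, every solution for $L^h$ satisfies $\mathbb E\int_0^\infty e^{-t}W_r(Z_t)\,dt\le Cr^\kappa$.

To construct them, fix $(q_0,x_0)\in\Gamma$ and keep only the hyperplanes through $x_0$. On each of their cells, let $a_0$ be the limit of $a(q_0,\cdot)$ at $x_0$. Proposition 8 below, with $E=\bar B_\theta(x_0)$ and $U=B_{2\theta}(x_0)$, supplies a tolerance $\delta$ and a function $w_r$. By dilation, the same $\delta$ works for all $\theta\le1$.

For small $\theta$ and $h$, we have $|a^h(q,x)-a_0(x)|\le\delta$ whenever $|q-q_0|\le3\theta$, $x\in U$ and $d(x)>h$. Since $Q$ has speed at most one, $X$ is admissible in the sense of Proposition 8 for time $\theta$ after any moment at which $|Q-q_0|\le2\theta$.

By (8) below, $w_r(x)\mathbf 1\{|q-q_0|\le\theta\}$ therefore satisfies (W2). It satisfies (W1) near $(q_0,x_0)$ by the definition of $w_r$. Summing over a finite cover of $\Gamma$ gives $W_r$.

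Define $W^h=1+\sum_rW_r$, with the sum over dyadic $r\in[h,r_0]$. For $\lambda\ge1$, every solution for $L^h$ satisfies

$$\mathbb E\int_0^\infty e^{-\lambda t}W^h(Z_t)\,dt\le\eta(\lambda):=\frac1\lambda+C\sum_r\min\Big\{\frac1{\lambda r^2},\,r^\kappa\Big\},$$

where the last sum is over all dyadic $r\le r_0$. Note that $\eta(\lambda)\to0$ as $\lambda\to\infty$.

**Step 2: Second derivatives.** We use the pointwise Schauder estimate (Wang, 1992), which reads as follows. Suppose $\partial_tv+A:D^2v=g$ on $[0,1]\times B_1$, with $A$ uniformly elliptic. Suppose also that $|A-A(0,0)|\le C_0\varrho^\gamma$ and $|g-g(0,0)|\le G\varrho^\gamma$, where $\varrho=|y|+\sqrt t$. Then
$$|D^2v(0,0)|\le C\big(\sup|v|+|g(0,0)|+G\big).$$

Let $u=u^h$ be the value (4) for $L^h$. Work on a half-space $\{\sum_kq_k\ge-T\}$, and put

$$\Lambda=\sup|\nabla_qu|<\infty,\qquad m=\Lambda+(1+\lambda)\|f\|_{C^1}.$$

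We claim that, with $C$ independent of $h$ and $\lambda$,

$$|D_x^2u|\le Cm\,W^h\quad\text{on }\Gamma. \tag{7}$$

Fix $z=(q,x)\in\Gamma$. Let $r$ be the smallest dyadic number at least $\max\{d(x),h\}$, or $r_0$ if that is smaller. The equation $\lambda u-L^hu=f$ gives $|a^h:D^2_xu|\le2m$. By (W1), or trivially when $r=r_0$, we have $e_{u(q,\cdot)}(x,r)\le Cmr^2W^h(z)$.

Let $\ell$ be the best affine approximation, and define on $[0,r^2]\times B_r(x)$

$$v(t,y)=e^{-\lambda t}u\big(q+t\psi^h(z),\,y\big)-\ell(y).$$

Since $|\partial_tv|\le m$, we have $|v|\le Cmr^2W^h(z)$. Moreover,

$$\partial_tv+\tfrac12a^h:D^2v=e^{-\lambda t}\big[(\psi^h(z)-\psi^h)\cdot\nabla_qu-f\big].$$

On this cylinder, $a^h$ and $\psi^h$ differ from their values at $z$ by at most $C\varrho^\gamma$, where $\varrho=(|y-x|+\sqrt t)/r$. If $d(x)\ge4h$, this follows from Hölder continuity when $|y-x|\le d(x)/2$, and from boundedness otherwise. If $d(x)<4h$, it follows from the gradient bound $C/h$.

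The right side of the equation thus differs from its value at $(0,x)$ by at most $Cm\varrho^\gamma$. The rescaled Schauder estimate now gives (7).

**Step 3: Uniqueness.** Differentiating the equation for $u$ gives

$$(\lambda-L^h)\partial_{q_j}u=\partial_{q_j}f+\partial_{q_j}\psi^h\cdot\nabla_qu+\tfrac12\partial_{q_j}a^h:D_x^2u .$$

The $q$-derivatives of the coefficients are bounded uniformly in $h$ and vanish off $\Gamma$. Itô's formula and (7) yield $\Lambda\le C\|f\|_{C^1}+C\eta(\lambda)m$. For large $\lambda$, it follows that $m$ is bounded uniformly in $h$.

Now take any solution for $L$. By Itô's formula, (4) differs from $u^h(Z_0)$ by at most

$$\mathbb E\int_0^\infty e^{-\lambda t}|(L-L^h)u^h|(Z_t)\,dt\le Cm\,\mathbb E\int_0^\infty e^{-\lambda t}\big(h^\gamma+\mathbf 1\{d(X_t)\le h\}\big)W^0(Z_t)\,dt .$$

The weight $W^0$ is integrable by Step 1, and no time is spent on the hyperplanes. The right side therefore tends to zero by dominated convergence. So (4) equals $\lim_{h\to0}u^h(Z_0)$ for every solution. This completes the proof of Theorem 1. ∎

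### A.4 Proof of Theorem 3

Limit points satisfy $Q_{k,t}\ge\varepsilon t/K$. By the proof of Lemma 6, they solve (2) for $t>0$. By Girsanov's theorem, it suffices to prove uniqueness for $\mu=0$.

Theorem 1, applied with $x_k=s_k/q_k$ after a shift of $q$, gives uniqueness from every state with positive counts. Hence every solution from the origin is Markov for $t>0$, with the same transition laws. These laws are invariant under Brownian scaling.

For $T\ge2$, the values of $(Q_t/t,\,S_t/\sqrt t)$ at times in geometric progression with ratio $T$ form a homogeneous chain. Its kernel $P$ acts on $\{q_k\ge\varepsilon/K,\ \sum_kq_k=1\}\times\mathbb R^K$. The function $V=\sum_ks_k^2/\sigma_k^2$ satisfies $PV\le V/2+1$, and it has mean one along any solution from the origin.

We show below that, for some $T$, the laws $P(z,\cdot)$ with $V(z)\le5$ dominate a common nonzero measure. Harris's theorem (Hairer and Mattingly, 2011) then gives a law $\pi$ and $\theta<1$ with
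$$\|P^j(z,\cdot)-\pi\|_{TV}\le C\theta^j(1+V(z)).$$
Starting at time $tT^{-j}$ and letting $j\to\infty$ shows that $(Q_t/t,S_t/\sqrt t)$ has law $\pi$ for each $t$. Together with the Markov property, this proves uniqueness.

It suffices to obtain the domination at a randomized stopping time at which $\sum_kQ_k\le T$. We first remove the drift of $X=S/Q$. The change of measure has density $H(Z_\tau)/H(Z_0)$, where
$$H=\prod_kq_k^{-1/2}\exp\big(s_k^2/(2\sigma_k^2q_k)\big).$$
All the measures below are supported in a fixed compact set, so this changes only constants.

Let $\mathcal C_k$ be the open convex region in which $k$ is the sole leader, and let $v_k$ be the value of $\psi$ there. The vectors $v_k$ form a basis of $\mathbb R^K$. We combine two moves, each with constants uniform over the compact range of $q$.

*Staying.* Start in a compact subset of $\mathcal C_j$. Until it leaves $\mathcal C_j$, the process $X$ is a nondegenerate Gaussian process and $Q$ moves with velocity $v_j$. So after any time $t\in[1,T_1]$, the law of the state dominates a constant times $\delta_{q+tv_j}\otimes\mathrm{Unif}(D)$. Here $D$ is any prescribed compact parallelepiped in $\mathcal C_j$.

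*Crossing from $j$ to $k$.* Consider the auxiliary rule in which only $j$ and $k$ compete for the lead. Use the bracket of $Y=X_j-X_k$ as its clock, so that $Y$ is a Brownian motion. The auxiliary process can be built as

$$dQ=F_\pm(Q)\,dt,\qquad dX=G_\pm(Q)\,dB,\qquad Y=Y_0+B_1 ,$$

where $\pm$ is the sign of $Y$, and $F_\pm,G_\pm$ are smooth. (Take $G_\pm$ to be a Cholesky factor in coordinates that begin with $Y$.)

Let $Y_0$ be uniform on $[1,2]$, and run the clock for time $\eta$. Given $\omega=(Y_0,B)$, the final count is a function $\Theta_\omega(q)$ of the initial count. By Gronwall's inequality, $\Theta_\omega-\mathrm{id}$ has supremum norm and Lipschitz constant at most $C\eta$.

By the Burkholder–Davis–Gundy inequality and Kolmogorov's criterion, $\sup_{q,\,t\le\eta}|X_t-X_0|$ is almost surely finite. Choose $N$ so that the event $\Omega_0$, on which this supremum is at most $N$ and $Y_\eta\le-1$, has positive probability.

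Start $X$ uniformly in the set where $x_k\in[0,1]$, $x_j-x_k\in[1,2]$, and all other coordinates lie in $[-2N-2,-2N-1]$. On $\Omega_0$ no third arm reaches the lead, so the auxiliary rule agrees with the true one. The crossing ends with counts $\Theta_\omega(q)$ and with $X$ in a compact subset of $\mathcal C_k$. The event $\Omega_0$ does not depend on $q$.

*Combining the moves.* By (3), at an independent uniform time in $[0,1]$, the process $X$ lies in a fixed compact subset of $\bigcup_k\mathcal C_k$ with probability at least $1/2$. If necessary, stay for time one and cross to $\mathcal C_1$. For small $\eta$, the resulting count $q^0$ has total at most $4$.

Now stay for time $t_1$, cross to $\mathcal C_2$, stay for time $t_2$, and so on through $\mathcal C_K$. Take $t$ uniform on $[1,T_1]^K$. Given $q^0$ and the crossing variables, the final count is

$$q^0+\sum_kt_kv_k+\mathrm{err}(t),$$

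where $\mathrm{err}$ has supremum norm and Lipschitz constant at most $C\eta$.

Choose $T_1$ large, then $T=KT_1+K+4$, and then $\eta$ small. In the basis $(v_k)$, this map is a translation by a bounded vector plus a small contraction. Its image therefore contains a fixed cube, independent of $q^0$ and of the crossing variables. Since the map is Lipschitz, the law of the final count dominates a fixed multiple of Lebesgue measure on that cube. The last stay makes $X$ uniform on a fixed set, which proves the domination. ∎

### A.5 Proof of Theorem 4

The scaled index of arm $k$ is $J_k^n(q)=\mathsf S^n_k(q)/q+\phi(q)$. We first show that it is large for small $q$.

For independent summands $\xi_i$ with partial sums $U_j$, the Hoffmann-Jørgensen inequality (Ledoux and Talagrand, 1991, Proposition 6.7) states that

$$\mathbb P(\max_j|U_j|>4y)\le\mathbb P(\max_j|U_j|>y)^2+\mathbb P(\max_i|\xi_i|>y).$$

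Apply it to the scaled, centered rewards up to $q=2^{-i}$, with $y=c'\sqrt{i2^{-i}}$. Choose $c'$ so that $4y\le q\phi(q)/2$ on $(2^{-i-1},2^{-i}]$ for large $i$. By Kolmogorov's inequality, the first term is at most $C/i^2$. For $i\ge i_0$, the second terms sum to at most

$$\mathbb E\sum_in2^{-i}\,\mathbf 1\{n2^{-i}<C(Y-\mu_k^n)^2/i_0\}\le C/i_0 .$$

So with probability at least $1-C/i_0$, we have $J^n_k(q)\ge\sqrt n\mu^n_k+\phi(q)/2$ at all grid points $0<q\le2^{-i_0}$.

Fix $t>0$. By time $t$, some arm $k$ has been pulled while its count was $\lceil nt/(2K)\rceil$. Its scaled index at that count is tight in $n$. If $Q^n_{l,t}\le2^{-i_0}$, that index was at least $\min_{q\le2^{-i_0}}J_l^n(q)$, which is unlikely for large $i_0$. Hence every limit point of $(Q^n,\mathsf S^n)$ has $Q_{l,t}>0$ for all $l$ and all $t>0$.

The indices converge uniformly on compact subsets of $(0,1]$, so the limit $Q$ follows the leader of $J$. By the law of the iterated logarithm, $J_k(q)\to\infty$ as $q\to0$. Since $\phi$ is nonincreasing, the strong Markov property shows that $J_k$ falls below any fixed level immediately after first reaching it. Lemma 7 then shows that $J$ determines $Q$. ∎

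### A.6 Proof of Theorem 5

In each case we give two families of rules that converge to $\psi$. Each rule has a diffusion limit, and the two families of limit laws have different limit points. These limit points solve (2), by continuity of $\psi$ in (a) and (b), and by (F3) below in (c). Moving along the families slowly as $n$ grows, and alternating between them, gives the sequence $\psi^n$.

**(a)** Under $\psi$ itself, arm 1 is never pulled. The rule with first coordinate $\max\{\psi_1,\eta\}$ is positive. Writing $S_1=W(Q_1)$ for its diffusion limit, we have $1\le\int_0^{Q_{1,1}}du/\psi_1(u,W_u)$. By Markov's inequality, for small $q_0$ and uniformly in $\eta$,

$$\mathbb P(Q_{1,1}\le q_0)\le\int_0^{q_0}\Big(2+\mathbb E\frac1{u+|W_u|}\Big)du\le C\sqrt{q_0}\,\log(1/q_0)<\tfrac12 .$$

**(b)** The difference $D=Q_1-Q_2$ solves $\dot D=\frac12\min\{|D|^\gamma,1\}$. Replacing $|D|^\gamma$ by $(|D|+\eta)^\gamma-\eta^\gamma$ gives a positive rule with $D\equiv0$. Replacing it by $(|D|+\eta)^\gamma$ gives a positive rule with $D_1\ge((1-\gamma)/2)^{1/(1-\gamma)}$.

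**(c)** Identify positive triples, up to scale, with points of the open simplex. Given an axis $i$ and $\theta\in(0,1)$, the *laminate* of $a$ and $b$ is the triple $\theta a/a_i+(1-\theta)b/b_i$. In the simplex it is a convex combination of $a$ and $b$.

Suppose a piecewise constant positive rule $\psi(s)$ equals this laminate on a box. Define $\psi^h$ by filling the box with alternating layers orthogonal to axis $i$, with values $a,b$ and widths $\theta h,(1-\theta)h$. We claim that the diffusion for $\psi^h$ converges to that for $\psi$.

On the box, $\psi_k^h/\psi_i^h-\psi_k/\psi_i$ is periodic in $s_i$ with mean zero. It therefore equals $G''(s_i)$ for some $G$ with $|G|+|G'|=O(h)$. For smooth $\varphi$ supported in the box, Itô's formula applied to $\varphi G$ gives

$$\int_0^t\varphi(S_u)\big(\psi^h_k-\psi^h_i\psi_k/\psi_i\big)(S_u)\,du\to0\quad\text{in }L^1 .$$

So in the limit $\dot Q$ is proportional to $\psi$ inside the box, hence equal to it. The claim follows from (3) and Theorem 1.

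Let $\mathcal G$ be the class of maps of the open simplex built from the identity and the constants by finitely many laminations. Its closure $\bar{\mathcal G}$ under locally uniform convergence is stable under lamination and composition.

Laminating with a constant shows that $\bar{\mathcal G}$ contains $a\mapsto a+a_ic$ for every vector $c\ge0$. It therefore contains all rescalings of the coordinates. It also contains the maps that overwrite $a_j$ by $a_i$: shrink $a_j$ and then add $a_i$.

Put $y=a_2/a_1$. Overwriting produces $(1,1,y)$, and then $(y,1,y)\sim(1,1/y,1)$. Rescale these to $(1,\eta,2y)$ and $(1,2/y,\eta)$, laminate them with $i=1$ and $\theta=1/2$, and let $\eta\to0$. The result is $(1,1/y,y)$.

Overwriting twice more gives $(1/y,y,y)\sim(1,y^2,y^2)$. Now add $a_1/10$ to $a_2$, add $a_3/10$ to $a_1$, and overwrite $a_3$ by $a_1$. We conclude that $\bar{\mathcal G}$ contains

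$$a\mapsto\Big(1,\ \frac{10y^2+1}{y^2+10},\ 1\Big).$$

Consider the two compact convex sets on which $a_3/a_1\in[\frac12,2]$ and, respectively, $y\in[\frac1{20},\frac12]$ and $y\in[2,20]$. The map above sends each into its own interior. So does some $F\in\mathcal G$, which we may take to involve at least one constant. By Brouwer's theorem, $F$ has fixed points $a^-$ and $a^+$ in the two sets.

Let $\psi_0^\pm$ equal $a^\pm$ on a large box around the origin and be uniform outside it. Call this box active. Given $\psi_m^\pm$, replace the value $a^\pm=F(a^\pm)$ in each active box by nested layers that follow the expression for $F$, with the same geometry for both signs. Layers corresponding to the identity are the new active boxes, and layers corresponding to constants are never changed again.

By the claim, the layers can be made so fine that both laws move by at most $\eta2^{-m}$ in the Prokhorov metric. The active volume decreases geometrically. All values lie in the convex hull of finitely many positive triples.

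Hence $\psi^+_m$ and $\psi^-_m$ converge to a common function $\psi$, locally uniformly off a closed null set, and $\psi$ is locally constant off that set. Take the first box large and $\eta$ small. Then the event $Q_{2,1}>Q_{1,1}$ has probability above $1/2$ under one limit law and below $1/2$ under the other. ∎

## B Technical Lemmas

### B.1 Following the Leader

**Lemma 7.** *Let $J_k:[0,\infty)\to(-\infty,\infty]$ be independent continuous processes, finite on $(0,\infty)$, with running minima $m_k$. Suppose that for each fixed level, almost surely no $m_k$ equals that level on an interval of positive length. Then almost surely at most one path follows the leader of $J$.*

*Proof.* Each $m_k$ is flat at only countably many levels. By independence, almost surely no two of them are flat at the same level.

Let $Q$ follow the leader, and let $q<Q_{k,t}$. At the last time $u$ with $Q_{k,u}=q$, arm $k$ is a leader. So $J_k(q)\ge J_l(Q_{l,u})\ge m_l(Q_{l,t})$ for every $l$. Thus $Q_{k,t}>0$ implies $m_k(Q_{k,t})\ge m_l(Q_{l,t})$.

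If two such paths differ at time $t$, then $Q_k>Q_k'$ and $Q_l<Q'_l$ at that time for some $k,l$. Hence

$$m_k(Q'_k)\ge m_k(Q_k)\ge m_l(Q_l)\ge m_l(Q'_l)\ge m_k(Q'_k).$$

So $m_k$ and $m_l$ are flat at a common level, a contradiction. ∎

### B.2 An Estimate Near the Hyperplanes

Fix $\nu\in(0,1)$, and let $\mathbb S$ be the set of symmetric matrices with eigenvalues in $[\nu,1/\nu]$. Fix finitely many hyperplanes, and let $a_0$ be $\mathbb S$-valued and constant on each cell. We use three published facts.

**(F1)** The martingale problem for $\frac12a_0:D^2$ is well posed (Bass and Pardoux, 1987). We call its solution the $a_0$-diffusion. A function is *harmonic* if it is a local martingale along this diffusion.

**(F2)** There is $\gamma_0\in(0,1)$ such that bounded harmonic functions on $B_R$ satisfy $\operatorname{osc}_{B_r}v\le C(r/R)^{\gamma_0}\operatorname{osc}_{B_R}v$. Nonnegative ones satisfy $\sup_{B_{R/2}}v\le C\inf_{B_{R/2}}v$. Also, bounds on $|v|$ and $|A:D^2v|$, for $v\in C^2$ and $\mathbb S$-valued $A$, give an interior Hölder bound on $v$ (Krylov and Safonov, 1980; Bass, 1998, Section V.7).

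**(F3)** Every Borel $\mathbb S$-valued field is the diffusion matrix of some continuous martingale, from any starting point. A continuous martingale with bracket rate in $\mathbb S$ spends zero time in any Lebesgue-null set (Krylov, 1980, Chapter 2).

Given an open set $U$ and $\delta,r>0$, we make the following definitions.

- A matrix $A\in\mathbb S$ is *admissible at $x$* if $x\notin U$, or $d(x)\le r$, or $|A-a_0(x)|\le\delta$.
- A continuous martingale $X$ is admissible if its bracket rate is admissible at $X_t$ for almost every $t$.
- A function $u\in C^2(U)$ is admissible if $|u|\le1$ and $|A:D^2u|\le1$ for some Borel field $A$ that is admissible at every point.

Admissibility of martingales is preserved by conditioning at a stopping time, and by continuing as the $a_0$-diffusion after one.

For $f\ge0$, let $[f]_R$ be the supremum of $\mathbb E\int_0^{\tau_R}f(X_t)\,dt$ over admissible martingales. Here $\tau_R$ is the first time that $|X-X_0|=R$. For any stopping time $\tau$,

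$$\mathbb E\int_0^\tau f(X_t)\,dt\le C\big(1+R^{-2}\,\mathbb E\tau\big)[f]_R. \tag{8}$$

Indeed, by orthogonality of martingale increments, the expected number of successive displacements of size $R$ completed before $\tau$ is at most $CR^{-2}\mathbb E\tau$.

**Proposition 8.** *Let $U$ be bounded and $E\subset U$ compact. For $r<\operatorname{dist}(E,U^c)$, define*

$$w_r(x)=\mathbf 1\{x\in E,\ d(x)\le r\}\ r^{-2}\sup_{u\text{ admissible}}e_u(x,r).$$

*There are $\delta,\kappa,C>0$ such that $[w_r]_1\le Cr^\kappa$.*

Note that $w_r\le r^{-2}$, so only small $r$ matter. We first prove two lemmas. In both, all the hyperplanes pass through the origin, their intersection $F$ has codimension $k\ge1$, and $\rho(x)=\operatorname{dist}(x,F)$. Put

$$p(M)=\inf_{\rho(x)=1}\mathbb P_x\big(\text{the $a_0$-diffusion reaches }\rho=M\text{ before }\rho=1/M\big).$$

**Lemma 9.** *There are $M>1$ and $0<\beta<\alpha<2$, with $\alpha\ne1$, such that $p(M)>M^{-\beta}$ and every harmonic function on $\mathbb R^K$ that is $O(|x|^\alpha)$ is affine.*

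*Proof.* The projection $Y$ of the diffusion onto $F^\perp$ is a diffusion of the same kind.

First, a harmonic $v$ that is $O(|x|^\alpha)$ with $\alpha<1$ is invariant under translations by $\xi\in F$. By (F2), taking the difference $v(\cdot+\xi)-v$ lowers the growth exponent by $\gamma_0$, so some iterated difference vanishes. Then $j\mapsto v(x+j\xi)$ is a polynomial of sublinear growth, hence constant.

*Case $k=1$.* Here $Y$ is a one-dimensional martingale diffusion. So $p(M)=1/(M+1)$, and harmonic functions of $Y$ are affine. Take $\beta=1+\gamma_0/4$, $\alpha=1+\gamma_0/2$ and $M$ large.

If $v=O(|x|^\alpha)$, each difference $v(\cdot+\xi)-v$ has growth exponent below one. It is therefore a sublinear harmonic function of $Y$, hence constant. So $v$ is a linear function plus a harmonic function of $Y$, and is affine.

*Case $k\ge2$.* A direct computation gives $A:D^2|y|^{1-\nu^2}\ge0$ on $F^\perp\setminus\{0\}$ for all $A\in\mathbb S$. Optional stopping yields $p(M)\ge\frac12M^{-(1-\nu^2)}$ for large $M$. We claim that for some $\gamma_1>0$ and all large $M$, harmonic functions on $F^\perp$ satisfy

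$$\operatorname{osc}_{B_1}v\le CM^{-\gamma_1}p(M)\operatorname{osc}_{B_M}v. \tag{9}$$

Normalize so that $v(0)=0$ and $\operatorname{osc}_{B_M}v\le1$, and let $s=\sup_{B_1}|v|$. Let $\tau$ be the exit time from $\{1/M<|y|<M\}$, and define

$$H(y)=\mathbb P_y(|Y_\tau|=M),\qquad v_1(y)=\mathbb E_y[v(Y_\tau);\,|Y_\tau|=M].$$

Then $|v_1|\le H$. By (F2), $|v-v_1|\le\sup_{B_{1/M}}|v|\le CM^{-\gamma_0}s$.

Let $m_+(R)$ and $m_-(R)$ be the supremum and infimum of $v_1/H$ on $\{|y|=R\}$, and let $o(R)$ be their difference. By the strong Markov property, $v_1-m_-(R)H$ and $m_+(R)H-v_1$ are nonnegative on $\{1/M<|y|\le R\}$.

Spheres are connected because $k\ge2$. So for $2\le R\le M/2$, Harnack's inequality applies on $\{|y|=R/2\}$ to these two functions and to $H$. Adding the two resulting inequalities gives
$$o(R)+o(R/2)\le C\big(o(R)-o(R/2)\big).$$
Iterating, we get $o(1)\le CM^{-\gamma_1}$.

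Since $v(0)=0$ is an average of $v$ over the unit sphere, $v$ vanishes at some point $y_0$ of that sphere. There $|v_1(y_0)|\le CM^{-\gamma_0}s$. On the unit sphere $H$ is comparable to $p(M)$, and $|v_1|\le H\big(o(1)+|v_1(y_0)|/H(y_0)\big)$. The maximum principle now gives

$$s\le CM^{-\gamma_1}p(M)+CM^{-\gamma_0}s ,$$

which proves (9).

Fix $M$ so large that both $1/M$ and $\omega:=CM^{-\gamma_1}p(M)$ are smaller than $p(M)$. Choose $\alpha,\beta$ with
$$\max\{1/M,\omega\}<M^{-\alpha}<M^{-\beta}<p(M).$$
Then $\alpha<1$, so a harmonic $v=O(|x|^\alpha)$ is a function on $F^\perp$. Applying (9) at successive scales gives $\operatorname{osc}_{B_R}v\le C_R(\omega M^\alpha)^j$ for all $j$. Hence $v$ is constant. ∎

**Lemma 10.** *For small $\delta$ there is $C$ such that, for $0<r\le R\le1$:*

*(i) every function admissible on $U=B_1$ satisfies $e_u(0,R)\le CR^\alpha$;*

*(ii) with $U=B_4$, every $f\ge0$ supported in $\bar B_1\cap\{\rho\le R\}$ satisfies $[f]_1\le CR^{-\beta}[f]_R$.*

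*Proof.* Both parts use a stability property. Suppose that $\delta,r\to0$, that $U$ exhausts $\mathbb R^K$, and that the starting points converge. Then admissible martingales converge in law to the $a_0$-diffusion. Indeed, they are tight, (3) shows that their limits solve its martingale problem, and (F1) applies.

(i) Suppose not. Then there are $\delta_n\to0$, $r_n$ and admissible $u_n$ with
$$\theta_n=\sup_{r_n\le R\le1}R^{-\alpha}e_{u_n}(0,R)\to\infty.$$
Put $\lambda_n=\theta_n^{1/(2\alpha)}$. Since $\theta_n\le r_n^{-\alpha}$, we have $\lambda_nr_n\le1$.

Let $R_n$ maximize $R^{-\alpha}e_{u_n}(0,R)$ over $[\lambda_nr_n,1]$. As $e_{u_n}(0,\cdot)$ is nondecreasing, the maximum is at least $\lambda_n^{-\alpha}\theta_n\to\infty$. Hence $R_n\to0$ and $r_n/R_n\to0$.

With $\ell_n$ the best affine approximation on $B_{R_n}$, put
$$v_n(x)=(u_n-\ell_n)(R_nx)/e_{u_n}(0,R_n).$$
Then $e_{v_n}(0,1)=1$, and $e_{v_n}(0,R)\le R^\alpha$ for $1\le R\le1/R_n$. Since $\alpha<2$, we also have $A_n:D^2v_n\to0$ uniformly, where $A_n$ is the rescaled admissible field.

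Comparing affine approximations at successive dyadic scales shows that $v_n$ is locally bounded. By (F2), a subsequence converges locally uniformly to some $v$. Apply Itô's formula to $v_n$ along the martingales with diffusion matrix $A_n$ given by (F3). The stability property then shows that $v$ is harmonic.

Since $e_v(0,R)\le R^\alpha$ for $R\ge1$ and $\alpha\ne1$, the same dyadic comparison shows that $v$ is $O(|x|^\alpha)$ after subtracting a linear function. By Lemma 9, $v$ is affine. This contradicts $e_v(0,1)=1$.

(ii) We may assume $X_0\in\bar B_2$. Continue $X$ as the $a_0$-diffusion after $\tau_1$. It is then admissible with $U=\mathbb R^K$.

Let $\delta$ be small. From any point with $\rho=R'\ge r/\delta$, the process reaches $\rho=MR'$ before $\rho=R'/M$ with probability at least $M^{-\beta}$. This follows from Lemma 9 and the stability property, after rescaling and translating along $F$. (The $a_0$-diffusion leaves $\{\rho\le M\}$ immediately on reaching its boundary, so the portmanteau theorem applies.)

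Take $R'=R/\delta$. Observed at its successive visits to the levels $R'M^j$, and stopped at $R'$, the process $\rho^\beta$ is therefore a submartingale. So from level $MR'$, the probability of reaching $\rho\ge4$ before returning to $R'$ is at least $cR^\beta$. Reaching $\rho\ge4$ means that $\tau_1$ has passed.

Let a sojourn begin when $\rho\le R'$ and end when $\rho=MR'$. The expected number of sojourns begun before $\tau_1$ is at most $CR^{-\beta}$. Each has expected length at most $CR^2$, so by (8) it contributes at most $C[f]_R$. Outside the sojourns, $f$ vanishes. ∎

*Proof of Proposition 8.* Define the rank of a point as the codimension of the intersection of the hyperplanes through it. We use induction on the largest rank of a point of $E$. If this is zero, then $w_r=0$ for small $r$.

Shrinking $U$ enlarges the classes of admissible functions and martingales. By a finite cover, a dilation and (8), it therefore suffices to treat $E=\bar B_1$ and $U=B_4$, with all the hyperplanes through the origin. Points off $F$ have smaller rank, so the induction hypothesis handles the part of $w_r$ on $\{\rho\ge1/4\}$.

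The hypothesis also applies to $U'=B_4$ and $E'=\bar B_2\cap\{1/2\le\rho\le1\}$. Call the resulting functions $w'_r$, and the exponent $\kappa'$.

Let $R\in[r,1/4]$ be dyadic, and put $f_R=w_r\mathbf 1\{R/2\le\rho\le R\}$. Take a maximal $R$-separated subset of $F\cap\bar B_1$. Each $x$ with $f_R(x)>0$ is within $2R$ of some point $p$ of this subset.

Let $u$ be admissible. By Lemma 10(i) at $p$, there is an affine $\ell$ such that $(u(p+R\,\cdot)-\ell)/(CR^\alpha)$ is admissible on $U'$, with $r/R$ in place of $r$. Therefore

$$f_R(x)\le CR^{\alpha-2}\sum_pw'_{r/R}\big((x-p)/R\big).$$

A ball of radius $R$ meets the supports of boundedly many of these terms. Brownian scaling thus gives $[f_R]_R\le CR^\alpha(r/R)^{\kappa'}$. By Lemma 10(ii),

$$[f_R]_1\le CR^{\alpha-\beta}(r/R)^{\kappa'}.$$

On the remaining set $\{\rho\le r\}$, Lemma 10(i) gives $w_r\le Cr^{\alpha-2}$. By Lemma 10(ii), this part contributes at most $Cr^{\alpha-\beta}$. Summing over dyadic $R$ proves the proposition for any sufficiently small $\kappa<\min\{\kappa',\alpha-\beta\}$. ∎
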